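# Multilinear weighted estimates in product spaces under the Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Martikainen and Vuorinen proved that $n$-linear $m$-parameter Calderón–Zygmund operators with Hölder continuous kernels satisfy the genuinely multilinear weighted estimates. We prove these estimates, for all $n$ and $m$, under the classical Dini condition, and we show that this condition cannot be weakened. The estimates follow from a new inequality of Coifman–Fefferman type for functions with $A_\infty$ majorants.

## 1. Introduction

Let $\mathbb X=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$. A *rectangle* is a product of cubes. The maximal operator $M$ and the classes $A_r$ and $A_\infty=\bigcup_r A_r$ are taken with respect to rectangles. For $1<p_j\le\infty$, $1/p=\sum_{j=1}^n1/p_j>0$ and $w=\prod_j w_j$, the class $A_{\vec p}$ is defined by
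$$[\vec w]_{A_{\vec p}}=\sup_R\,\langle w^p\rangle_R^{1/p}\prod_{j=1}^n\langle w_j^{-p_j'}\rangle_R^{1/p_j'}<\infty .$$

A *modulus* is a nondecreasing subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalised by $\omega(1)=1$. It satisfies $\omega(\lambda t)\le(1+\lambda)\omega(t)$, and hence $\omega(t)\ge t/2$ for $t\le1$. We write $\omega\in\mathrm{Dini}_\alpha$ if $\int_0^1\omega(t)(1+\log\frac1t)^\alpha\frac{dt}t<\infty$. The Dini condition is the case $\alpha=0$:
$$[\omega]:=\int_0^1\omega(t)\,\frac{dt}t<\infty .$$

As in [LMV], a Calderón–Zygmund operator (CZO) is a singular integral satisfying $T1$ type assumptions. No boundedness is assumed. The definition and the norm $\|T\|_{CZ}$ are given in Section 2.

### Previous results

* Li, Martikainen and Vuorinen [LMV, Theorem 1.2 and Section 7] proved the $A_{\vec p}$ estimates for CZOs with $\omega_i(t)=t^{\alpha_i}$. For paraproduct-free operators they allow $\omega_i\in\mathrm{Dini}_1$.
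* For $m=2$, Airta, Martikainen and Vuorinen [AMV] proved linear weighted estimates, and unweighted multilinear estimates with $p>1$, under $\mathrm{Dini}_{1/2}$. Their multilinear weighted estimates require $\mathrm{Dini}_1$ and the stronger assumption $w_j^{p_j}\in A_{p_j}$.
* For $n=m=1$, the best condition in the $T1$ theorem was for a long time $\mathrm{Dini}_{1/2}$ [Fi, DYY, GH]. In November 2026, K. Li [Li] lowered it to the Dini condition.

### New results

Let $n,m\ge1$. In Theorems 1 and 2, $T$ is an $n$-linear $m$-parameter CZO whose moduli $\omega_1,\dots,\omega_m$ satisfy the Dini condition, and
$$C_T=\|T\|_{CZ}\prod_{i=1}^m[\omega_i].$$
Initially $T$ is defined on step functions. We show that it extends boundedly to $L^{n+1}\times\dots\times L^{n+1}$. The estimates are stated for this extension and for $f_j\in L^\infty_c$.

**Theorem 1.** *If $1<p_1,\dots,p_n\le\infty$, $1/p=\sum_j1/p_j>0$ and $\vec w\in A_{\vec p}$, then*
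$$\|T(f_1,\dots,f_n)w\|_{L^p}\lesssim C_T\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}} .$$
*The implicit constant depends only on $n$, the dimensions, $\vec p$ and a bound for $[\vec w]_{A_{\vec p}}$.*

**Theorem 2.** *Let $0<p<\infty$, $1<r<\infty$ and $v,\sigma_1,\dots,\sigma_n\in A_r$. If $|f_j|\le\sigma_j$ for all $j$, then*
$$\|T(f_1,\dots,f_n)\|_{L^p(v)}\lesssim C_T\,\|\sigma_1\cdots\sigma_n\|_{L^p(v)} .$$
*The implicit constant depends only on $n$, the dimensions, $p$, $r$ and a bound for the $A_r$ constants.*

**Theorem 3.** *For arbitrary moduli $\omega_i$ and exponents as in Theorem 1,*
$$\sup\|T\|_{L^{p_1}\times\dots\times L^{p_n}\to L^p}\gtrsim\prod_{i=1}^m[\omega_i],$$
*where the supremum is over operators with a bounded, compactly supported convolution kernel and $\|T\|_{CZ}\le1$. In particular, if some $\omega_i$ fails the Dini condition, then there is no bound in terms of $\|T\|_{CZ}$, even without weights.*

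Thus Theorem 1 has the optimal regularity hypothesis and the optimal dependence on the moduli. To my knowledge it is new even without weights whenever $(n,m)\ne(1,1)$. For instance, it contains the linear bi-parameter $T1$ theorem under the Dini condition.

Theorem 2 imposes no joint condition on the weights. It is a substitute for the multi-parameter Coifman–Fefferman inequality, whose absence is pointed out in [LMV].

### Method and credit

We subtract paraproducts and group the remaining terms into blocks of about $1,2,4,8,\dots$ consecutive scales. Both ideas appear in [Li], where the blocks are estimated in $L^2$ by Plancherel's theorem.

The main new step is Proposition 6, a weighted multilinear multi-parameter estimate that is uniform in the block lengths. Its proof uses a partition of unity on the set of rectangles, which reduces it to unweighted square function estimates. It also uses Hitczenko's decoupling inequality [Hi] and exceptional sets in the manner of [CF, MPTT]. Random grids are used as in [Hy, GH].

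## 2. The operators

Put $N=n+1$ and $[m]=\{1,\dots,m\}$. The letter $i$ denotes a parameter, and $j,a\in[N]$ denote slots of a form.

A *step function* is a finite linear combination of indicators of standard half-open dyadic cubes. A *grid* in $\mathbb R^d$ consists of the cubes $Q+\sum_{2^l<\ell(Q)}2^l\epsilon_l$, where $Q$ is a standard dyadic cube, $\epsilon_l\in\{0,1\}^d$, and $\epsilon_l=0$ for all sufficiently negative $l$. We write $\Delta_I$ for martingale differences and $h_I$ for cancellative $L^2$-normalised Haar functions. The finite sum over the types of Haar functions is suppressed.

Given grids $\mathcal D^i$, a set $P\subset[m]$ and numbers $c_J$ indexed by $J\in\prod_{i\in P}\mathcal D^i$, put
$$\|c\|_{\mathrm{BMO}(P)}=\sup_\Omega\Big(\frac1{|\Omega|}\sum_{J\subset\Omega}|c_J|^2\Big)^{1/2},$$
where $\Omega$ runs over finite unions of such rectangles. If $P=\emptyset$, then $c$ is a single number and its norm is $|c|$. We use the standard duality estimate (see [LMV, Section 6])
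$$\sum_J|c_J|\,|z_J|\,|J|^{1/2}\lesssim\|c\|_{\mathrm{BMO}(P)}\int\Big(\sum_J|z_J|^21_J\Big)^{1/2}.\tag{2.1}$$

The operator $T$ is given by the form $\Lambda(f_1,\dots,f_N)=\langle T(f_1,\dots,f_n),f_N\rangle$ on step functions. Equivalently, $\Lambda$ is a linear functional on the step functions on $\mathbb X^N=\prod_i(\mathbb R^{d_i})^N$. Thus $\Lambda(\Phi_1\otimes\dots\otimes\Phi_m)$ makes sense for step functions $\Phi_i$ on $(\mathbb R^{d_i})^N$.

### Atoms

Fix a parameter and drop the index $i$. A *box* is a product $\mathbf Q=Q_1\times\dots\times Q_N$ of cubes from one grid with a common side length $\ell=\ell(\mathbf Q)$. The boxes of a grid form a dyadic system in $(\mathbb R^d)^N$, with martingale differences $\Delta_{\mathbf Q}$. Put
$$e_{\mathbf Q}=\frac{1_{\mathbf Q}}{|\mathbf Q|},\qquad \rho=\rho(\mathbf Q)=\ell+\max_{j,a}\operatorname{dist}(Q_j,Q_a),\qquad\gamma(\mathbf Q)=\omega(\ell/\rho)\,\rho^{-dn}.$$
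Call $\mathbf Q$ *far* if $\rho>5\sqrt d\,\ell$, and *near* otherwise. Descendants of far boxes are far, and every box has a near ancestor.

An *atom* is a function of one of the two forms
$$\ell(\mathbf Q)^{-d}1_{\mathbf Q}\quad(\mathbf Q\text{ any box}),\qquad\quad\frac{e_{\mathbf Q'}-e_{\mathbf Q}}{\gamma(\mathbf Q)}\quad(\mathbf Q\text{ far},\ \mathbf Q'\text{ a descendant of }\mathbf Q).$$
The first kind tests size and weak boundedness, and the second tests smoothness. The *cost* of a step function is the infimum of $\sum|\lambda_k|$ over its representations as a finite combination $\sum\lambda_k\Phi_k$ of atoms. For every box,
$$\operatorname{cost}(\Delta_{\mathbf Q}F)\lesssim\gamma(\mathbf Q)\|\Delta_{\mathbf Q}F\|_1 .$$
To see this, use atoms of the first kind if $\mathbf Q$ is near and of the second kind if it is far.

For a fixed grid let $\|F\|_*=\sum_{\mathbf Q}\gamma(\mathbf Q)\|\Delta_{\mathbf Q}F\|_1$. If $\Lambda$ is bounded on tensor products of atoms and all $\|F_i\|_*$ are finite, then
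$$\Lambda\Big(\bigotimes_iF_i\Big):=\sum_{\mathbf Q^1,\dots,\mathbf Q^m}\Lambda\Big(\bigotimes_i\Delta_{\mathbf Q^i}F_i\Big)\tag{2.2}$$
converges absolutely. If $F_i$ is a step function, the sum over $\mathbf Q^i$ reproduces $F_i$, whatever the grid. Indeed, $F-\sum_{\ell(\mathbf Q)\le2^l}\Delta_{\mathbf Q}F$ has cost at most $2^{-ldn}\|F\|_1$, which tends to zero.

Let $h_{I,a}(x_1,\dots,x_N)=h_I(x_a)$. This is the tensor with $h_I$ in slot $a$ and the constant $1$ in the other slots. We have $\Delta_{\mathbf Q}h_{I,a}=1_{\mathbf Q}h_{I,a}$ if $Q_a=I$, and $\Delta_{\mathbf Q}h_{I,a}=0$ otherwise. There are $O(2^{gdn})$ boxes with $Q_a=I$ and $\rho\sim2^g\ell(I)$. Therefore
$$\|h_{I,a}\|_*\lesssim[\omega]\,|I|^{1/2},\tag{2.3}$$
and (2.2) gives the usual definition of the $T1$ pairings.

**Definition 4.** $T$ is a *CZO* if there is a constant $A$ such that
$$\Big\|\Big(\Lambda\Big(\bigotimes_{i\notin P}\Phi_i\otimes\bigotimes_{i\in P}h_{J^i,a_i}\Big)\Big)_J\Big\|_{\mathrm{BMO}(P)}\le A\tag{2.4}$$
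for all $P\subset[m]$, all atoms $\Phi_i$, all slots $a_i$ and all grids. The case $P=\emptyset$ gives meaning to the other cases. The least such $A$ is $\|T\|_{CZ}$.

For $m\ge3$, [LMV] does not write out a definition. It prescribes the multilinear analogue of the one in [Ou]: kernel and weak boundedness estimates in some parameters, combined with product BMO estimates in the others. Condition (2.4) is the form of those assumptions that we use. For $m=2$ we check that it follows from the definition in [LMV].

**Lemma 5.** *A bi-parameter CZO with Dini moduli in the sense of [LMV, Section 7] satisfies Definition 4.*

*Proof.* As usual, the kernel representations apply to indicators of disjoint half-open cubes.

A one-parameter $\omega$-kernel has bounded integral against every atom other than the *diagonal* atoms $|Q|^{-1}1_{Q^N}$. For the first kind of atom, with $Q_j\neq Q_a$, this follows from the size estimate and
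$$\int_{\mathbf Q}\Big(\sum_k|x_N-x_k|\Big)^{-dn}dx\lesssim\int_{Q_j}\int_{Q_a}|x_j-x_a|^{-d}\lesssim|Q_a| .$$
For the second kind, the integral is $\gamma(\mathbf Q)^{-1}$ times an average of differences of kernel values at two points of the far box $\mathbf Q$. Changing one variable at a time bounds these differences by $O(\gamma(\mathbf Q))$.

Let $\Phi$ be an atom in the first parameter and put $\Lambda'=\Lambda(\Phi\otimes\cdot)$. Then, uniformly in $\Phi$, the form $\Lambda'$ has an $\omega_2$-kernel and satisfies
$$|\Lambda'(1_Q,\dots,g,\dots,1_Q)|\lesssim|Q|$$
whenever $g=1_Q$, or $g$ is a step function with $|g|\le1_Q$ and $\int g=0$. If $\Phi$ is diagonal, this is the partial kernel representation together with weak boundedness and the diagonal BMO assumption. Otherwise it follows by applying the previous paragraph to the full kernel and to the partial kernel in the first parameter.

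Hence $\Lambda'$ is bounded on atoms, which is (2.4) for $P=\emptyset$. For $g$ of mean zero as above, the size estimate near $Q$ and the Dini estimate away from $Q$ give $|\Lambda'(1,\dots,g,\dots,1)|\lesssim|Q|$. By the dyadic John–Nirenberg inequality this is (2.4) for $P=\{2\}$. The case $P=\{1\}$ is symmetric, and $P=\{1,2\}$ is the product BMO assumption. ∎

## 3. An estimate uniform in the block lengths

### 3.1. Statement

Fix grids $\mathcal D^i$ and a partition $[m]=S\cup C\cup P$, where empty parts are allowed. The three parts will correspond to shifts, corrections and paraproducts.

For $i\in S\cup C$, fix an integer $b_i\ge1$ and let $\mathcal K^i\subset\mathcal D^i$ consist of the generations in one residue class modulo $b_i$. For $K\in\mathcal K^i$ put
$$\mathcal B(K)=\{I\in\mathcal D^i:I\subset K,\ \ell(I)>2^{-b_i}\ell(K)\},\qquad D_K=\sum_{I\in\mathcal B(K)}\Delta_I .$$
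These blocks partition $\mathcal D^i$. Write $\widehat I=K$ if $I\in\mathcal B(K)$. Then
$$\langle f\rangle_I-\langle f\rangle_{\widehat I}=\langle D_{\widehat I}f\rangle_I.\tag{3.1}$$

Let
$$\mathcal R=\prod_{i\in S}\mathcal K^i\times\prod_{i\in C\cup P}\mathcal D^i,\qquad\mathcal K=\prod_{i\in S\cup C}\mathcal K^i .$$
For $R\in\mathcal R$ put $K(R)=(\widehat{R^i})_{i\in S\cup C}\in\mathcal K$. For $V\subset C$, let $R_V$ be the rectangle obtained from $R$ by replacing $R^i$ with $\widehat{R^i}$ for all $i\in V$.

Fix sets of slots $A_i\subset[N]$, with $|A_i|\ge2$ for $i\in S$ and $A_i=\{a_i\}$ for $i\in C\cup P$. Let $y^i_{j,K}$, for $i\in S\cup C$, $j\in[N]$ and $K\in\mathcal K^i$, be independent random points, each uniformly distributed in its cube $K$. Their expectation is denoted by $\mathbb E$.

Given $f_1,\dots,f_N$, define the number $X_j(R,V)$ by applying to $f_j$, in each variable $x_i$, the functional
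$$f\mapsto\begin{cases}\langle f\rangle_{(R_V)^i},&j\notin A_i,\\ (D_{R^i}f)(y^i_{j,R^i}),&j\in A_i,\ i\in S,\\ |R^i|^{-1/2}\langle f,h_{R^i}\rangle,&j=a_i,\ i\in C\cup P.\end{cases}$$
Note that $X_j(R,V)$ depends on $f_j$ only through $f_j1_{R_V}$.

For a function $u$ on the subsets of $C$ and disjoint $B,W\subset C$, put
$$\nabla_Bu(W)=\sum_{B'\subset B}(-1)^{|B'|}u(W\cup B').$$
Finally, define the array $Z$, and a norm on random arrays $Y$, by
$$Z(R)=\nabla_C\Big[\prod_{j=1}^NX_j(R,\cdot)\Big](\emptyset),\qquad\|Y\|_{\mathcal R}=\mathbb E\sum_{K\in\mathcal K}\int_{\mathbb X}\Big(\sum_{K(R)=K}|Y(R)|^21_R\Big)^{1/2}.$$

**Proposition 6.** *If $|f_j|\le\sigma_j\in A_r$ for $j\in[N]$, then*
$$\|Z\|_{\mathcal R}\lesssim\int_{\mathbb X}\sigma_1\cdots\sigma_N .$$
*The constant depends only on $N$, the dimensions, $r$ and a bound for the $[\sigma_j]_{A_r}$. In particular, it does not depend on the $b_i$.*

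### 3.2. Two tools

Let $\Delta_I$ and $D_K$ denote products of the operators $\Delta_{I^i}$ and $D_{K^i}$ over two disjoint sets of parameters. For $1<p<\infty$,
$$\Big\|\Big(\sum_{I,K}(M\Delta_ID_Kf)^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p\tag{3.2}$$
uniformly in the $b_i$. This follows from the Fefferman–Stein inequality, Khintchine's inequality and the boundedness of martingale transforms in each variable.

The second tool is a case of the comparison of tangent sequences [Hi]. We include the short proof.

**Lemma 7.** *For $K\in\mathcal K^i$, let $\theta_K\ge0$ be a function on $K$ that is constant on the cubes of the next generation of $\mathcal K^i$. Let $y_K\in K$ be independent and uniformly distributed. Then, for $0<p<\infty$,*
$$\int\mathbb E\Big(\sum_K1_K(x)\theta_K(y_K)\Big)^pdx\lesssim_p\int\Big(\sum_K1_K(x)\theta_K(x)\Big)^pdx .$$

*Proof.* By monotone convergence it suffices to treat finitely many cubes inside one top cube. Normalise its measure, and in this proof let $\mathbb E$ include integration in $x$.

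Let $\eta_l$ and $\xi_l$ be the contributions of generation $l$ to the sums on the left and on the right. Let $\mathcal F_l$ be generated by the cubes of generation $l+1$ and the points $y_K$ of generations at most $l$. Both sequences are adapted, and $\eta_l$ and $\xi_l$ have the same conditional law given $\mathcal F_{l-1}$.

For $p\ge1$, the Burkholder–Rosenthal inequality for nonnegative adapted sequences [Bu] states that
$$\mathbb E\Big(\sum\xi_l\Big)^p\sim_p\mathbb E\Big(\sum\mathbb E[\xi_l\,|\,\mathcal F_{l-1}]\Big)^p+\sum\mathbb E\,\xi_l^p .$$
The right side is the same for $\eta$.

For $p<1$, let $\tau$ be the first time the partial sums of $\xi$ exceed $\lambda$. Since $\{l\le\tau\}\in\mathcal F_{l-1}$,
$$\mathbb E\min\Big(\sum\eta_l,\lambda\Big)\le\lambda\,\mathbb P(\tau<\infty)+\mathbb E\sum_{l\le\tau}\min(\xi_l,\lambda)\le3\,\mathbb E\min\Big(\sum\xi_l,\lambda\Big).$$
Integrate against $\lambda^{p-2}d\lambda$. ∎

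### 3.3. The Leibniz expansion and its square functions

Let $\chi$ be a nonrandom function on rectangles. The discrete Leibniz rule is
$$\nabla_B(uv)(W)=\sum_{V\subset B}\nabla_Vu(W)\,\nabla_{B\setminus V}v(W\cup V).$$
Iterating it gives
$$\nabla_C\Big[\chi(R_{\,\cdot})\prod_{j=1}^NX_j(R,\cdot)\Big](\emptyset)=\sum Y_0(R)Y_1(R)\cdots Y_N(R).\tag{3.3}$$
The sum is over ordered partitions $C=V\cup B_1\cup\dots\cup B_N$, with empty parts allowed, and
$$Y_0(R)=\nabla_V[\chi(R_{\,\cdot})](\emptyset),\qquad Y_j(R)=\nabla_{B_j}[X_j(R,\cdot)](V\cup B_1\cup\dots\cup B_{j-1}).$$
If $i\in B_{a_i}$ for some $i$, the term vanishes, because $X_{a_i}(R,W)$ does not depend on whether $i\in W$. We call the remaining partitions *patterns*. Their number is bounded in terms of $N$ and $m$.

Fix a pattern. For $x\in\mathbb X$ let
$$\mathcal R(x)=\big\{R\in\mathcal R:\ x\in R_V,\ \text{ and }\ y^i_{a_i,\widehat{R^i}}\in R^i\text{ for all }i\in V\big\}.$$
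Put $\mathsf I_0=\emptyset$ and $\mathsf K_0=V$. For $j\in[N]$ put
$$\mathsf I_j=\{i\in C\cup P:a_i=j\},\qquad\mathsf K_j=B_j\cup\{i\in S:j\in A_i\}.$$
For $0\le j\le N$ define the random square function
$$\mathcal S_j(x)^2=\sum_{(I^i)_{i\in\mathsf I_j}}\ \sum_{(K^i)_{i\in\mathsf K_j}}\ \sup|Y_j(R)|^2 .\tag{3.4}$$
Here $I^i\in\mathcal D^i$ and $K^i\in\mathcal K^i$. The supremum is over those $R\in\mathcal R(x)$ with $R^i=I^i$ for $i\in\mathsf I_j$ and $\widehat{R^i}=K^i$ for $i\in\mathsf K_j$. An empty supremum is zero.

For $j\ge1$, the function $\mathcal S_j$ does not involve $\chi$, and it involves only the random points $y^i_{j,K}$ of slot $j$. Indeed, if $i\in V$ and $a_i\ne j$, then $Y_j(R)$ depends on $R^i$ only through $\widehat{R^i}$, so the condition on $y^i_{a_i,\widehat{R^i}}$ has no effect. Thus $\mathcal S_1(x),\dots,\mathcal S_N(x)$ are independent for each $x$.

**Lemma 8.** *Let $1<p<\infty$.*

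*(a) For $j\in[N]$ we have $\int\mathbb E\,\mathcal S_j^p\lesssim\|f_j\|_p^p$.*

*(b) Suppose that $\chi(R)=\Psi(\langle1_{G_1}\rangle_R,\dots,\langle1_{G_L}\rangle_R)$, where $\Psi$ is smooth, $\Psi(0)=0$, and all the sets $G_l$ lie in a set $G$. Then $\int\mathbb E\,\mathcal S_0^p\lesssim_{\Psi}|G|$.*

*Proof.* Let $0\le j\le N$. Every parameter $i$ whose random points occur in $\mathcal S_j$ belongs to $\mathsf I_j\cup\mathsf K_j$. With the variables of all other parameters frozen, $\mathcal S_j^2$ therefore has the form $\sum_{K\in\mathcal K^i}1_K(x_i)\theta_K(y_K)$ of Lemma 7. If $i\in\mathsf I_j$, we see this by grouping the cubes $I^i$ into blocks.

Apply Lemma 7 with exponent $p/2$ in each such parameter in turn. This replaces the random points of parameter $i$ by $x_i$, and it replaces $\mathcal R(x)$ by $\{R\in\mathcal R:x\in R\}$.

(a) After this replacement, (3.1) gives $|Y_j(R)|\le M(\Delta_ID_Kf_j)(x)$ for every $R$ in the supremum, where $I=(I^i)_{i\in\mathsf I_j}$ and $K=(K^i)_{i\in\mathsf K_j}$. Now use (3.2).

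(b) If $V=\emptyset$, then $\mathcal S_0\lesssim M1_G$ and we are done. Let $V\ne\emptyset$ and $x\in R$. For $W\subset V$ put $u(W)=(\langle1_{G_l}\rangle_{R_W})_l$. Identify subsets of $V$ with vertices of $[0,1]^V$, and extend $u$ to a map $[0,1]^V\to[0,1]^L$ that is affine in each variable. Then
$$Y_0(R)=\pm\int_{[0,1]^V}\partial_V(\Psi\circ u),\qquad\text{where }\partial_V=\prod_{i\in V}\partial_i .$$
For $\emptyset\neq B\subset V$, the derivative $\partial_Bu$ is, up to sign, a convex combination of the vectors $\nabla_Bu(W)$ with $W\subset V\setminus B$. By (3.1) their entries are $\langle D_{K^B}1_{G_l}\rangle_{R_W}$, where $K^B=(\widehat{R^i})_{i\in B}$. The chain rule gives
$$|Y_0(R)|\lesssim\sum_{\mathcal P}\prod_{B\in\mathcal P}\sum_{l=1}^LM(D_{K^B}1_{G_l})(x),$$
where $\mathcal P$ runs over the partitions of $V$ into nonempty sets. For each $\mathcal P$, the $\ell^2$ norm over $(K^i)_{i\in V}$ factors over $B\in\mathcal P$. Hölder's inequality and (3.2) with exponent $p|\mathcal P|$ finish the proof. ∎

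**Lemma 9.** *Let $H\subset\mathbb X$ be a set such that $\chi(R)=0$ whenever $R\subset\{M1_H>1/2\}$. Then, for $1<s<\infty$,*
$$\|Y_0\cdots Y_N\|_{\mathcal R}\lesssim\int_{\mathbb X\setminus H}(\mathbb E\,\mathcal S_0^{s'})^{1/s'}\prod_{j=1}^N(\mathbb E\,\mathcal S_j^s)^{1/s}.$$

*Proof.* Put $Y=Y_0\cdots Y_N$. It does not depend on the random points of the parameters in $C$. Fix $K\in\mathcal K$, and for each $i\in V$ use the identity
$$\int_{K^i}\phi(x_i)\,dx_i=\mathbb E\int_{K^i}\phi(y^i_{a_i,K^i})\,dx_i .$$
This gives
$$\|Y\|_{\mathcal R}=\mathbb E\sum_{K\in\mathcal K}\int_{\mathbb X}\Big(\sum_{R\in\mathcal R(x),\ K(R)=K}|Y(R)|^2\Big)^{1/2}dx.\tag{3.5}$$

For fixed $K$ and fixed random points, the integrand has the form $(\sum_R|c_R|^21_{R_V}(x))^{1/2}$. If $c_R\ne0$, then $\chi(R_W)\ne0$ for some $W\subset V$. Since $R_W\subset R_V$, the hypothesis forces $|R_V\cap H|\le|R_V|/2$. Hence
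$$|c_R|^{1/2}1_{R_V}\le2M\big(|c_R|^{1/2}1_{R_V\setminus H}\big).$$
By the Fefferman–Stein inequality in $L^2(\ell^4)$, we may restrict the integral in (3.5) to $\mathbb X\setminus H$ at the cost of a constant.

Now fix $x$ and the random points. For $K\in\mathcal K$, let $U_j(K)^2$ be the part of the sum (3.4) in which $(K^i)_{i\in\mathsf K_j}$ is the one given by $K$, and $\widehat{I^i}=K^i$ for $i\in\mathsf I_j\cap C$. The sets $\mathsf I_j$ partition $C\cup P$, so the integrand in (3.5) is at most $\prod_{j=0}^NU_j(K)$.

The function $U_j$ depends only on the $K^i$ with $i\in\Gamma_j:=\mathsf K_j\cup(\mathsf I_j\cap C)$. Its $\ell^2$ norm in these variables is $\mathcal S_j(x)$. Each $i\in S\cup C$ lies in at least two of the sets $\Gamma_j$. For $i\in S$ this holds because $|A_i|\ge2$. For $i\in C$ we have $i\in\mathsf I_{a_i}$, and also $i\in\mathsf K_j$ for some $j\ne a_i$, possibly $j=0$.

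We sum over one $K^i$ at a time, using Cauchy–Schwarz and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$. This gives
$$\sum_{K\in\mathcal K}\prod_{j=0}^NU_j(K)\le\prod_{j=0}^N\mathcal S_j(x).$$
Take expectations, and use Hölder's inequality and the independence of $\mathcal S_1(x),\dots,\mathcal S_N(x)$. ∎

### 3.4. Proof of Proposition 6

We may assume that $\int\prod_j\sigma_j<\infty$.

**Level sets.** For $t\in\mathbb Z^N$ let
$$E_t=\{x:2^{t_j}\le\sigma_j(x)<2^{t_j+1}\text{ for all }j\}.$$
These sets have finite measure. There are constants $c>0$, $L_0<\infty$ and $s>1$, depending only on the permitted quantities, with the following properties.

1. Every rectangle $R$ satisfies $|R\cap E_t|\ge2c|R|$ for some $t$.
2. If $|R\cap E_t|\ge c|R|$ and $|R\cap E_{t'}|\ge c|R|$, then $|t-t'|\le L_0$.
3. If $E\subset E_t$, then $\int_{\{M1_E>c\}}\sigma_j^s\lesssim2^{st_j}|E|$.

For property 1, apply Chebyshev's inequality to $\sigma_j$ and $\sigma_j^{1-r'}$. It shows that on half of $R$ we have $\sigma_j\sim\langle\sigma_j\rangle_R$ for all $j$ at once. This half meets boundedly many of the sets $E_t$.

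For property 2, note that $|R\cap E_t|\ge c|R|$ implies
$$2^{t_j}\lesssim\langle\sigma_j\rangle_R\lesssim\langle\sigma_j^{1-r'}\rangle_R^{1-r}\lesssim2^{t_j}.$$

For property 3, the reverse Hölder inequalities for $\sigma_j$ and $\sigma_j^{1-r'}$ give $s>1$ with $[\sigma_j^s]_{A_r}\lesssim1$. Then $M$ is bounded on $L^r(\sigma_j^s)$, so the integral is $\lesssim\int_E\sigma_j^s$.

**Exceptional sets.** Fix $t$. We construct sets $E_t=E_{t,0}\supset E_{t,1}\supset\cdots$. Given $E_{t,\nu}$, put
$$\Omega_{t,\nu}=\{M1_{E_{t,\nu}}>c\},\qquad g_j=2^{-t_j}f_j1_{\Omega_{t,\nu}}.$$
By property 3, $\|g_j\|_s^s\lesssim|E_{t,\nu}|$. Form the square functions $\mathcal S_1,\dots,\mathcal S_N$ with $g_j$ in place of $f_j$. Let $H_{t,\nu}$ be the set where $(\mathbb E\,\mathcal S_j^s)^{1/s}>\lambda$ for some $j\in[N]$ and some pattern, and put
$$E_{t,\nu+1}=E_{t,\nu}\cap\{M1_{H_{t,\nu}}>1/2\}.$$
By Lemma 8(a),
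$$|E_{t,\nu+1}|\lesssim|H_{t,\nu}|\lesssim\lambda^{-s}|E_{t,\nu}|.$$
We fix a large constant $\lambda$ so that $|E_{t,\nu}|\le2^{-\nu}|E_t|$ for all $t$ and $\nu$.

**A partition of unity.** Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,c]$ and to $1$ on $[2c,\infty)$. Define
$$\chi_{t,\nu}(R)=\frac{\psi(\langle1_{E_{t,\nu}}\rangle_R)-\psi(\langle1_{E_{t,\nu+1}}\rangle_R)}{\sum_{t'}\psi(\langle1_{E_{t'}}\rangle_R)} .$$
The denominator is at least $1$ by property 1. By telescoping, $\sum_{t,\nu}\chi_{t,\nu}(R)=1$, and only finitely many terms are nonzero for each $R$. Moreover:

(i) If $\chi_{t,\nu}(R)\ne0$, then $\langle1_{E_{t,\nu}}\rangle_R>c$, and so $R\subset\Omega_{t,\nu}$.

(ii) If $R\subset\{M1_{H_{t,\nu}}>1/2\}$, then $R\cap E_{t,\nu}=R\cap E_{t,\nu+1}$, and so $\chi_{t,\nu}(R)=0$.

(iii) The function $\chi_{t,\nu}$ has the form required in Lemma 8(b), with $G=E_t^*:=\bigcup_{|t'-t|\le L_0}E_{t'}$ and with $\Psi$ independent of $t$ and $\nu$. Indeed, when the numerator is nonzero, only the $t'$ with $|t'-t|\le L_0$ contribute to the denominator, by property 2. We may also replace $z\mapsto1/z$ by a smooth function that agrees with it on $[1,\infty)$.

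**Conclusion.** Insert $1=\sum_{t,\nu}\chi_{t,\nu}(R_W)$ into each term $\prod_jX_j(R,W)$ of $Z(R)$. Recall that $X_j(R,W)$ depends only on $f_j1_{R_W}$. By (i), we may therefore replace $f_j$ by $2^{t_j}g_j$ in the term with index $(t,\nu)$.

Expand that term by (3.3) and apply Lemma 9, which is allowed by (ii). Outside $H_{t,\nu}$, bound the factors with $j\ge2$ by $\lambda$. Apply Hölder's inequality and Lemma 8 to the factors with $j=0$ and $j=1$. We obtain
$$\|Z\|_{\mathcal R}\lesssim\sum_t\sum_{\nu\ge0}2^{t_1+\dots+t_N}|E_t^*|^{1/s'}|E_{t,\nu}|^{1/s}\lesssim\sum_t2^{t_1+\dots+t_N}|E_t^*|\lesssim\int\sigma_1\cdots\sigma_N .\qquad∎$$

## 4. Decomposition of the operator

**Proposition 10.** *Let $T$ be a CZO with Dini moduli. If $f_1,\dots,f_N$ are step functions and $|f_j|\le\sigma_j\in A_r$, then*
$$|\Lambda(f_1,\dots,f_N)|\lesssim C_T\int\sigma_1\cdots\sigma_N,\tag{4.1}$$
*with a constant as in Proposition 6.*

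*Proof.* Normalise $\|T\|_{CZ}=1$. Choose $L$ so that all $f_j$ are constant on the standard cubes of side $2^{-L}$. In each parameter take an independent random grid, with $\epsilon_l$ independent and uniform for $l\ge-L$, and $\epsilon_l=0$ for $l<-L$.

We derive an identity that is multilinear in the $f_j$. While doing so we may assume that each $f_j$ is a tensor product over the parameters. In Steps 1–4 we work in one parameter, drop the index $i$, and write $F=f_1\otimes\dots\otimes f_N$ for the resulting function on $(\mathbb R^d)^N$.

**Step 1: subtracting the paraproducts.** Put
$$G_{a,I}=\prod_{j\ne a}\langle f_j\rangle_I,\qquad\Pi F=\sum_{a=1}^N\sum_I\langle f_a,h_I\rangle\,G_{a,I}\,h_{I,a},\qquad F^\circ=F-\Pi F .$$
Only cubes with $\ell(I)>2^{-L}$ contribute, and
$$\sum_{\ell(I)=2^l}|I|^{1/2}|\langle f_a,h_I\rangle G_{a,I}|\lesssim2^{-ldn}\prod_j\|f_j\|_1 .$$
So the series converges uniformly and, by (2.3), in $\|\cdot\|_*$. The norms $\|F\|_*$ and $\|\Pi F\|_*$ are bounded uniformly in the grid. This justifies the expansions and the uses of Fubini's theorem in Steps 2 and 3.

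**Step 2: grouping the scales.** Let $\mathbf Q$ be a near box and $k\in\{1,2,4,\dots\}$. Let $\Delta_{\mathbf Q,k}$ be the sum of $\Delta_{\mathbf Q'}$ over the boxes $\mathbf Q'$ such that

* the smallest near box containing $\mathbf Q'$ is $\mathbf Q$, and
* $\mathbf Q'$ lies $g$ generations below $\mathbf Q$, where $k-1\le g<2k-1$.

Each box $\mathbf Q'$ occurs exactly once. Hence $F^\circ=\sum_k\sum_{\mathbf Q}\Delta_{\mathbf Q,k}F^\circ$ in $\|\cdot\|_*$. Only boxes with $\ell(\mathbf Q)>2^{-L}$ contribute, and we discard the others.

By telescoping,
$$\Delta_{\mathbf Q,k}F^\circ=\int F^\circ(y)\,\varphi_{\mathbf Q,k,y}\,dy,\qquad\varphi_{\mathbf Q,k,y}=e_{\mathbf Q_{2k-1}(y)}-e_{\mathbf Q_{k-1}(y)},$$
where $\mathbf Q_g(y)$ is the box $g$ generations below $\mathbf Q$ that contains $y$. This formula for $\varphi$ applies for $y\in\mathbf Q$ if $k=1$, and for $y$ in a far child of $\mathbf Q$ if $k\ge2$. For all other $y$ we set $\varphi_{\mathbf Q,k,y}=0$.

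For $k\ge2$, the box $\mathbf Q_{k-1}(y)$ is far and $\rho(\mathbf Q_{k-1}(y))\sim\ell(\mathbf Q)$. For $k=1$ we use atoms of the first kind. In both cases
$$\operatorname{cost}(\varphi_{\mathbf Q,k,y})\lesssim\omega(2^{-k})\,\ell(\mathbf Q)^{-dn},\qquad\int\varphi_{\mathbf Q,k,y}\,dy=0.\tag{4.2}$$

**Step 3: common ancestors.** Call a near box $\mathbf Q$ *good* if $Q_1,\dots,Q_N$ lie in one grid cube $K$ of side $2^\kappa\ell(\mathbf Q)$. Let $\pi(\mathbf Q)$ be the probability of this event, conditional on the $\epsilon_l$ with $2^l<\ell(\mathbf Q)$. The union of the $Q_j$ has diameter $O(\ell(\mathbf Q))$, so $1-\pi(\mathbf Q)=O(2^{-\kappa})$. Fix $\kappa=\kappa(d)$ so that $\pi(\mathbf Q)\ge1/2$.

The function $\Delta_{\mathbf Q,k}F^\circ$ depends only on the $\epsilon_l$ with $2^l<\ell(\mathbf Q)$, because the terms of $\Pi F$ with $\ell(I)>\ell(\mathbf Q)$ are constant on $\mathbf Q$. Under the expectation over the grids, we may therefore multiply this function by $1_{\text{good}}(\mathbf Q)/\pi(\mathbf Q)$. The grids are independent, so this can be done in several parameters at once.

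Collect the good boxes that belong to a given $K$. By (4.2),
$$\sum_{\mathbf Q}\frac{\Delta_{\mathbf Q,k}F^\circ}{\pi(\mathbf Q)}=\omega(2^{-k})\,|K|\;\mathbb E\big[F^\circ(y)\,\Phi_{K,k,y}\big],\tag{4.3}$$
where $y=(y_1,\dots,y_N)$ is uniformly distributed in $K^N$ and
$$\Phi_{K,k,y}=\frac{|K|^n}{\omega(2^{-k})}\sum_{\mathbf Q}\frac{\varphi_{\mathbf Q,k,y}}{\pi(\mathbf Q)},\qquad\operatorname{cost}(\Phi_{K,k,y})\lesssim1 .$$
As a function of $y$, $\Phi_{K,k,y}$ has mean zero and is constant on the boxes $b=\kappa+2k-1$ generations below $K^N$.

**Step 4: the cancellation.** In (4.3) we may thus replace $F^\circ$ by its averages on those boxes, and we may subtract any constant. Define $\mathcal B(K)$ and $D_K$ with this $b$. On $K^N$, the averaged $F$ equals
$$\prod_j\big(\langle f_j\rangle_K+D_Kf_j(y_j)\big).$$
The averaged $\Pi F$ equals a constant plus $\sum_a\sum_{I\in\mathcal B(K)}\langle f_a,h_I\rangle G_{a,I}h_I(y_a)$. Expanding the product, we see that $F^\circ(y)$ may be replaced by
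$$\sum_{\substack{A\subset[N]\\|A|\ge2}}\ \prod_{j\in A}D_Kf_j(y_j)\prod_{j\notin A}\langle f_j\rangle_K\;-\;\sum_{a=1}^N\sum_{I\in\mathcal B(K)}\langle f_a,h_I\rangle\,(G_{a,I}-G_{a,K})\,h_I(y_a).\tag{4.4}$$

**Step 5: all parameters together.** In $\Lambda(F_1\otimes\dots\otimes F_m)$, write $F_i=\Pi F_i+F_i^\circ$ for each $i$. Let $P$ be the set of parameters where $\Pi F_i$ is chosen. In the other parameters apply Steps 2–4. Let $S$ and $C$ be the sets of parameters where the first and the second part of (4.4) is chosen, respectively.

Fix the sets $A_i$, the slots $a_i$ and the types of the Haar functions. There are boundedly many such choices. Given $(k_i)_{i\notin P}$, split each sum over $K^i$ into $b_i\sim k_i$ residue classes of generations.

We find that $\Lambda(f_1,\dots,f_N)$ is the expectation, over the grids, of a sum of terms
$$\pm\prod_{i\notin P}\omega_i(2^{-k_i})\cdot\sum_{K\in\mathcal K}\ \prod_{i\in S}|K^i|\ \ \mathbb E\sum_{K(R)=K}c_R\,|I\times J|^{1/2}\,Z(R),\tag{4.5}$$
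with $O(\prod_{i\notin P}k_i)$ terms for each $P$ and $(k_i)$. Here $Z$ is the array of Section 3, $I=\prod_{i\in C}R^i$ and $J=\prod_{i\in P}R^i$. The coefficients are
$$c_R=\int\beta_J(z)h_I(z)\,dz,\qquad h_I=\bigotimes_{i\in C}h_{R^i}.$$
For $z\in\prod_{i\in C}K^i$, the number $\beta_J(z)$ is obtained from
$$\Lambda\Big(\bigotimes_{i\notin P}\Phi_{K^i,k_i,y^i}\otimes\bigotimes_{i\in P}h_{J^i,a_i}\Big),\qquad y^i=(y^i_{j,K^i})_{j\in[N]},$$
by setting $y^i_{a_i,K^i}=z_i$ and averaging over the other components of $y^i$, for each $i\in C$. For other $z$ we set $\beta_J(z)=0$. If $C=\emptyset$, then $c_R=\beta_J$.

**Step 6: the estimate.** Fix $K$ and the points $y^i$ with $i\in S$. By (2.4) and the cost bound, $\|(\beta_J(z))_J\|_{\mathrm{BMO}(P)}\lesssim1$ for every $z$.

Let $\Omega$ be a finite union of rectangles in the parameters $C\cup P$, and let $\Omega^z$ be its section at $z$. Bessel's inequality, applied for each $J$, gives
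$$\sum_{I\times J\subset\Omega}|c_R|^2\le\int\sum_{J\subset\Omega^z}|\beta_J(z)|^2\,dz\lesssim\int|\Omega^z|\,dz=|\Omega| .$$
Thus $\|c\|_{\mathrm{BMO}(C\cup P)}\lesssim1$. By (2.1) and Proposition 6, the series (4.5), with absolute values inside, is at most a constant times
$$\prod_{i\notin P}\omega_i(2^{-k_i})\,\|Z\|_{\mathcal R}\lesssim\prod_{i\notin P}\omega_i(2^{-k_i})\int\sigma_1\cdots\sigma_N .$$
Finally, $[\omega]\ge1/2$ and
$$\sum_{k\in\{1,2,4,\dots\}}k\,\omega(2^{-k})\le2\sum_{g\ge1}\omega(2^{-g})\lesssim[\omega].$$
So the sum of all the terms (4.5) is bounded by the right side of (4.1).

This bound did not use the tensor form of the $f_j$. It also shows that the series of Step 5 converge absolutely for all step functions. Indeed, a step function is dominated by a multiple of the $A_1$ weight $\prod_i(1+|x_i|)^{-3d_i/4}$, which lies in $L^N$. The rearrangements in Step 5 are therefore legitimate, and the identity extends by multilinearity from tensor products to the given $f_j$. ∎

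## 5. Proofs of Theorems 1 and 2

The majorants come from the Rubio de Francia algorithm.

**Lemma 11.** *Let $\mu\in A_r$, $1<q<\infty$ and $0\ne\phi\in L^q(\mu)$. There is $u\ge|\phi|$ such that $\|u\|_{L^q(\mu)}\le2\|\phi\|_{L^q(\mu)}$ and $[u\mu]_{A_r}$ is bounded in terms of $q$, $r$, $[\mu]_{A_r}$ and the dimensions.*

*Proof.* Let $M^\mu$ be the maximal operator over rectangles with respect to $\mu\,dx$. By R. Fefferman's theorem ([Fe]; see also [LMV, Sections 4 and 8]), its norm $B$ on $L^q(\mu)$ is bounded in terms of the stated quantities. Put
$$u=\sum_{k\ge0}(2B)^{-k}(M^\mu)^k|\phi|.$$
Then $u\ge|\phi|$, the norm bound holds, and $M^\mu u\le2Bu$. Hence, for every rectangle $R$,
$$\langle u\mu\rangle_R\le2B\,\langle\mu\rangle_R\operatorname*{ess\,inf}_Ru,\qquad\langle(u\mu)^{1-r'}\rangle_R^{r-1}\le\langle\mu^{1-r'}\rangle_R^{r-1}\big(\operatorname*{ess\,inf}_Ru\big)^{-1}.$$
Multiplying these gives $[u\mu]_{A_r}\le2B[\mu]_{A_r}$. ∎

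**Proof of Theorem 2.** Proposition 10 and Lemma 11, with $\mu=1$ and $q=N$, show that $\Lambda$ extends boundedly to $(L^N)^N$.

We next extend (4.1) to $f_j\in L_c^\infty$. Let $\mathsf E_l$ denote averaging over the standard cubes of side $2^{-l}$ in $\mathbb X$. Then $\mathsf E_lf_j\to f_j$ in $L^N$, and $|\mathsf E_lf_j|\le\mathsf E_l\sigma_j$.

For every rectangle $R$ there is a rectangle $R'$ with $\mathsf E_l(1_R/|R|)\lesssim1_{R'}/|R'|$. Together with Jensen's inequality, this gives $[\mathsf E_l\sigma_j]_{A_r}\lesssim[\sigma_j]_{A_r}$. Also, for every cube $Q$,
$$\prod_j\langle\sigma_j\rangle_Q\lesssim\prod_j\exp\langle\log\sigma_j\rangle_Q\le\Big\langle\prod_j\sigma_j\Big\rangle_Q .$$
Hence $\int\prod_j\mathsf E_l\sigma_j\lesssim\int\prod_j\sigma_j$, and (4.1) passes to the limit.

Taking the supremum over $f_N\in L_c^\infty$ with $|f_N|\le v$, we obtain
$$\int|T(f_1,\dots,f_n)|\,v\lesssim C_T\int\sigma_1\cdots\sigma_n\,v\qquad\text{for all }v\in A_\infty .$$
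The $A_\infty$ extrapolation theorem ([CMP]; see [LMV, Section 5]) states that an inequality $\int Fv\lesssim\int Gv$ for all $v\in A_\infty$ implies $\int F^pv\lesssim\int G^pv$ for all $0<p<\infty$ and all $v\in A_\infty$. This proves the theorem. ∎

**Proof of Theorem 1.** By [LMV, Lemma 3.6], we have $w^p\in A_{np}$ and $\mu_j:=w_j^{-p_j'}\in A_{np_j'}$, with constants controlled by $[\vec w]_{A_{\vec p}}$. We may assume that $0<\|f_jw_j\|_{p_j}<\infty$.

If $p_j=\infty$, put $\sigma_j=\|f_jw_j\|_\infty\,\mu_j$. If $p_j<\infty$, put $\sigma_j=u_j\mu_j$, where $u_j$ is given by Lemma 11 for $\phi=f_j/\mu_j$, $\mu=\mu_j$ and $q=p_j$. In the second case $(\mu_jw_j)^{p_j}=\mu_j$. So in both cases
$$|f_j|\le\sigma_j,\qquad\|\sigma_jw_j\|_{p_j}\le2\|f_jw_j\|_{p_j},\qquad[\sigma_j]_{A_{np_j'}}\lesssim1 .$$
Theorem 2 with $v=w^p$, followed by Hölder's inequality, gives
$$\|T(f_1,\dots,f_n)w\|_p\lesssim C_T\Big\|\prod_j\sigma_jw_j\Big\|_p\le2^nC_T\prod_j\|f_jw_j\|_{p_j}.\qquad∎$$

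**Remark.** The mixed-norm and commutator estimates of [LMV, Section 10] are deduced there from the weighted estimate alone. By Theorem 1, they too hold under the Dini condition.

## 6. Proof of Theorem 3

We first work in one parameter. For $\tau>2$, let $\phi$ be the continuous function that vanishes outside $[1,2\tau]$, equals $1$ on $[2,\tau]$, and is linear on $[1,2]$ and on $[\tau,2\tau]$. Put
$$\alpha(t)=\phi(t)\,\omega(1/t)\,t^{-dn}.$$
Write $u=(x_N-x_1,\dots,x_N-x_n)\in\mathbb R^{dn}$, and let a superscript $(1)$ denote the first real coordinate. Let $T_\tau$, with form $\Lambda_\tau$, have the modulated kernel
$$k(u)=e^{\mathrm iu^{(1)}}\alpha(|u|).$$
All bounds below are uniform in $\tau$ and $\omega$.

*Kernel estimates.* The size estimate is clear. For smoothness it suffices to consider $|u|\sim|u'|\gtrsim1$. Put $\delta=|u-u'|$. Subadditivity gives
$$\min(\delta,1)\,\omega(1/|u|)\le2\omega(\delta/|u|),\qquad\big|\omega(1/|u|)-\omega(1/|u'|)\big|\lesssim\omega(\delta/|u|).$$
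The remaining factor $\phi(|u|)|u|^{-dn}$ changes by $O(\delta|u|^{-dn-1})$, and $\delta/|u|\lesssim\omega(\delta/|u|)$. Therefore
$$|k(u)-k(u')|\lesssim\omega(\delta/|u|)\,|u|^{-dn}.$$

*Testing conditions.* Put a function $g$ with $|g|\le1_Q$ in slot $a$, and $1_Q$ in the other slots. Choose $j\in\{1,N\}\setminus\{a\}$, fix $x_a$, and integrate by parts in $x_j^{(1)}$, in which the phase oscillates.

The total variation of $\alpha$ on $[t,\infty)$ is $O((1+t)^{-dn})$, and $|u|$ is convex along the line of integration. So the integral in $x_j^{(1)}$ is $O((1+|z|)^{-dn})$, where $z\in\mathbb R^{dn-1}$ consists of the remaining coordinates of $(x_l-x_a)_{l\ne a}$. This is integrable in $z$. Hence
$$|\Lambda_\tau(1_Q,\dots,g,\dots,1_Q)|\lesssim|Q|.$$
By translation invariance, $\Lambda_\tau(h_{I,a})=0$. The series defining this pairing is finite, so it makes sense without the Dini condition.

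*Lower bound.* Take $f_1(x)=e^{\mathrm ix^{(1)}}1_Q(x)$ and $f_2=\dots=f_n=1_Q$. At all points of $Q$ at distance more than $2\tau$ from its boundary,
$$|T_\tau(f_1,\dots,f_n)|=\int_{\mathbb R^{dn}}\alpha(|u|)\,du .$$
Letting $\ell(Q)\to\infty$ gives
$$\|T_\tau\|_{L^{p_1}\times\dots\times L^{p_n}\to L^p}\ge\int_{\mathbb R^{dn}}\alpha(|u|)\,du\gtrsim\int_{1/\tau}^{1/2}\omega(t)\,\frac{dt}t .$$
As $\tau\to\infty$, the last integral tends to $\int_0^1\omega(t/2)\frac{dt}t\ge[\omega]/2$.

Now take the tensor product of these operators over the $m$ parameters. By the kernel and testing estimates, each factor is uniformly bounded on atoms, as in the proof of Lemma 5. All the pairings in (2.4) with $P\ne\emptyset$ vanish. So the tensor product has $\|T\|_{CZ}\lesssim1$. For $m=2$, the same estimates show that it also satisfies the definition of [LMV] with uniform constants. Its operator norm is at least the product of the one-parameter norms. Letting $\tau\to\infty$ proves the theorem. ∎
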